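\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
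\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{Obstructions and distinguished extensions\\ for permutation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gannon and Jones proved that the obstruction $o_4$ to gauging vanishes for the standard permutation action on a power of a non-degenerate braided fusion category. We determine $o_4$ for every action which permutes the factors of a product of non-degenerate finite braided tensor categories, semisimple or not: it is a sum of transfers of the obstructions of the stabilizers. This answers their question about twisted permutation actions. For a modular category we show that every gauging of the standard action is modular, and that a sixth root of the anomaly singles out one of them. For a completely rational conformal net, this gauging is the representation category of the permutation orbifold, which therefore depends only on the original category and the central charge modulo 24. This proves M\"uger's conjectures on permutation orbifolds, with the necessary correction by the central charge.
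\end{abstract}

\section{Introduction.}

When a finite group $G$ acts on a rational conformal field theory $A$, the fixed points form a new theory $A^G$, the \textit{orbifold}. For completely rational conformal nets, $\Rep(A^G)$ arises from $\Rep(A)$ by passing to a braided $G$-crossed extension and then equivariantizing \cite{Mu05}. These two steps make sense for any non-degenerate braided tensor category with a braided categorical action $\rho$ of $G$, and together are called \textit{gauging} \cite{CGPW}. The extension exists precisely when a class $o_4(\rho)\in H^4(G,\C^\times)$ vanishes, and the choices then form a torsor over $H^3(G,\C^\times)$ \cite{ENO10}.

The basic example is the standard action $\rho_n$ of $G\le S_n$ on $\cC^{\bt n}$, which permutes the factors and has trivial tensorators. M\"uger conjectured that for modular $\cC$ it has a distinguished extension, and that this extension describes the permutation orbifolds of any theory with representation category $\cC$ (Conjectures 5.5 and 6.3 of \cite{Mu10}). Gannon and Jones \cite{GJ} proved that $o_4(\rho_n)=0$ for every non-degenerate braided fusion category. They left three matters open. Their theorem does not cover the twistings of $\rho_n$ by 2-cocycles. It does not provide spherical structures, so the gaugings were not known to be modular. Finally, it does not single out an extension. No choice depending on $\cC$ alone can match conformal field theory, since for holomorphic nets the answer depends on the central charge modulo 24 \cite{EG}.

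We settle all three. Our first result computes the obstruction for an arbitrary action which permutes factors, without assuming semisimplicity. We write cohomology additively, and $\Cor$ denotes the transfer.

\begin{thm}\label{Transfer}
Let $\cC_1,\dots,\cC_n$ be non-degenerate finite braided tensor categories, and let a finite group $G$ act on $\{1,\dots,n\}$. Let $\rho$ be a braided categorical action of $G$ on $\cC_1\bt\cdots\bt\cC_n$ such that $\rho(g)$ carries $\cC_i$ onto $\cC_{g(i)}$. Write $G_i$ for the stabilizer of $i$ and $\rho|_i$ for its action on $\cC_i$. Then
$$o_4(\rho)=\sum_i\Cor^G_{G_i}\,o_4(\rho|_i),$$
where $i$ runs over a set of orbit representatives. In particular, $o_4(\rho_n)=0$ for every non-degenerate finite braided tensor category $\cC$.
\end{thm}

This answers Question 4.4 of \cite{GJ}. Let $I=\Inv(\cC)$ be the group of invertible objects, with quadratic form $q(a)=c_{a,a}$ and double braiding $\langle a,b\rangle$. Let $I_2$ be its 2-torsion subgroup, and let $P_q:H^2(-,I)\to H^4(-,\C^\times)$ be the Pontryagin square. The twistings $\omega\triangleright\rho_n$ of $\rho_n$ are indexed by $\omega\in H^2(G,I^n)$. For $G=S_n$ with $n\ge5$, this group is $I/2I\times I_2$, as made explicit in Section \ref{Cohomology}.

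\begin{cor}\label{Twisted}
Let $\cC$ be a non-degenerate finite braided tensor category, $G\le S_n$ and $\omega\in H^2(G,I^n)$. Let $\omega_i\in H^2(G_i,I)$ be the $i$th component of $\omega|_{G_i}$. Then
$$o_4(\omega\triangleright\rho_n)=\sum_i\Cor^G_{G_i}P_q(\omega_i),$$
summed over orbit representatives. For $G=S_n$ this class always vanishes if $n$ is even or $n\le 3$. For odd $n\ge5$ and $\omega=(a,b)$, it vanishes if and only if
$$\langle a,b\rangle=\langle b,b\rangle\quad(n=5),\qquad\qquad \langle a,b\rangle=\langle b,b\rangle=1\quad(n\ge7).$$
\end{cor}

For example, five copies of the semion category carry an obstructed twisted action of $S_5$.

Now let $\cC$ be a modular fusion category, with dimensions $d_X$, twists $\theta_X$ and Gauss sums $p_\pm=\sum_X d_X^2\theta_X^{\pm1}$. Call a sequence $\cD(n)$, $n\ge1$, of braided $S_n$-crossed extensions for the actions $\rho_n$ \textit{multiplicative} if the part of $\cD(m+n)$ graded by $S_m\times S_n$ is equivalent to $\cD(m)\bt\cD(n)$ for all $m,n$. In a spherical extension, a simple object $M$ graded by an $n$-cycle acquires a twist only after it is made equivariant. The $n$th power $\Theta_M$ of this twist involves no choice.

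\begin{thm}\label{Distinguished}
Let $\cC$ be a modular fusion category.
\begin{enumerate}
\item[(a)] For every $G\le S_n$, the spherical structure of $\cC^{\bt n}$ extends to every braided $G$-crossed extension for $\rho_n$. Hence every gauging of $\rho_n$ is modular.
\item[(b)] Let $\zeta^6=p_+/p_-$. Up to equivalence there is exactly one multiplicative sequence $\cD(n)$ with the following property. For every $n$ and every $n$-cycle $\sigma$, the simple objects of $\cD(n)_\sigma$ can be labelled $M_X$, $X\in\Irr(\cC)$, so that
$$d_{M_X}^2=d_X^2\,(\dim\cC)^{n-1},\qquad \Theta_{M_X}=\zeta^{\,n^2-1}\,\theta_X .$$
\end{enumerate}
\end{thm}

We write $\cC\wr_\zeta G$ for the $G$-equivariantization of the part of $\cD(n)$ graded by $G\le S_n$.

\begin{cor}\label{Nets}
Let $A$ be a nontrivial completely rational conformal net with central charge $c$, and put $\zeta=e^{2\pi ic/24}$. For every $G\le S_n$ there is a braided equivalence
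$$\Rep\big((A^{\ot n})^G\big)\simeq\Rep(A)\wr_\zeta G .$$
In particular, the left side depends only on $G$, the modular category $\Rep(A)$, and $c$ modulo $24$.
\end{cor}

The case $\Rep(A)=\mathrm{Vec}$ of Corollary \ref{Nets} is due to Evans and Gannon \cite{EG}. From them we take the idea of reading off a 3-cocycle from twists in small cyclic orbifolds. The formula for $\Theta$ is the categorical form of the conformal weights $h/n+c(n^2-1)/24n$ found in \cite{BHS,Ban} and established for nets in \cite{LX,KLX}. On the categorical side, the twisted sectors were described as module categories in \cite{BFRS,Bar}, and a weakly rigid equivariant category was constructed in \cite{BS}. Fusion rules were computed in \cite{EJP,BJ,Del}. Liu and Ruan \cite{LR} constructed a spherical extension explicitly for $n=2$, and \cite{LR2} works toward the cyclic case. A general obstruction theory for extending spherical structures is given in \cite{CJN}.

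Freed, Scheimbauer and Teleman \cite{FST} found by stable homotopy theory a sixfold ambiguity in making a Reshetikhin--Turaev theory fully local, and related it to symmetric groups and to the central charge. Our six values of $\zeta$ should be the same phenomenon. Their method, together with the invertibility theorem of \cite{BJSS}, also suggests another route to Theorem \ref{Transfer}. The proofs below use neither paper. We do not compute the $S$-matrix of $\cC\wr_\zeta G$, nor treat vertex operator algebras.

Section \ref{Background} recalls extension theory, and Section \ref{Cohomology} collects three lemmas on the cohomology of symmetric groups. In Section \ref{Actions} we prove Theorem \ref{Transfer} and Corollary \ref{Twisted}. Theorem \ref{Distinguished} is proved in Section \ref{Modular} and Corollary \ref{Nets} in Section \ref{NetSection}.

\section{Background on crossed extensions.}\label{Background}

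We work over $\C$ and follow the terminology of \cite{EGNO}. An \textit{action} is always a braided categorical action of a finite group, and $1$ denotes a trivial action. A finite braided tensor category $\cB$ is non-degenerate if and only if the functor $\cB\bt\cB^\rev\to Z(\cB)$ is an equivalence \cite{Shi}.

\subsection{The obstruction.}

Let $\cA$ be a finite tensor category. An invertible $\cA$-bimodule category $\cM$ determines a braided autoequivalence $\Phi(\cM)$ of $Z(\cA)$, through isomorphisms of bimodule functors $(-)\ot Z\cong\Phi(\cM)(Z)\ot(-)$. We use the following two facts, proved in \cite{ENO10} for fusion categories and in \cite{DN13} in general.
\begin{itemize}
\item $\Phi:\underline{BrPic}(\cA)\to\underline{EqBr}(Z(\cA))$ is an equivalence of categorical groups.
\item For non-degenerate $\cB$ we have $\underline{Pic}(\cB)\simeq\underline{EqBr}(\cB)$. The inclusion of $\underline{Pic}(\cB)$ in $\underline{BrPic}(\cB)$ corresponds to $F\mapsto F\bt\mathrm{Id}$ on $\cB\bt\cB^\rev$.
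\end{itemize}
Other conventions interchange the last two factors, which would affect nothing below. In \cite{DN13} the statements are made for isomorphism classes of objects. On automorphisms of the unit, both functors send an invertible object of a non-degenerate category to its double braiding, a monoidal automorphism of the identity functor. This map is injective by non-degeneracy. It is surjective because such an automorphism is a half-braiding on $\one$, and so comes from an invertible object $a\bt a^{-1}$ of the center.

An action $\pi$ of $G$ on $Z(\cA)$ therefore gives a graded category $\cF=\bigoplus_{g\in G}\cF_g$ with $\cF_e=\cA$, a product inducing equivalences $\cF_g\bt_\cA\cF_h\to\cF_{gh}$, and an associator. The pentagon identity holds up to a normalized cocycle $\nu\in Z^4(G,\C^\times)$ \cite{ENO10,DN21}. We call such an $\cF$ a \textit{quasi-extension}. Conversely, a quasi-extension determines the action $\pi(g)=\Phi(\cF_g)$. Its tensorators are fixed by requiring that moving $Z$ past $x\ot y$ is the same as moving it past $y$ and then past $x$. The class $O_4(\pi)=[\nu]$ depends only on the isomorphism class of $\pi$. For an action $\rho$ on a non-degenerate $\cB$, taking $\cA=\cB$ gives
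\begin{equation}\label{oO}
o_4(\rho)=O_4(\rho\bt1).
\end{equation}

The class $O_4$ commutes with pullback along group homomorphisms. It is additive: for actions $\pi,\pi'$ of $G$ on $Z(\cA),Z(\cA')$, the quasi-extension $\bigoplus_g\cF_g\bt\cF'_g$ shows that
\begin{equation}\label{additive}
O_4(\pi\bt\pi')=O_4(\pi)+O_4(\pi').
\end{equation}
It is also unchanged when $\pi$ is conjugated by a braided autoequivalence of $Z(\cA)$. Indeed, that autoequivalence comes from an invertible bimodule, and conjugating $\cF$ by the bimodule preserves $\nu$.

\begin{lem}\label{split}
Let $\cB$ be non-degenerate, and let $\rho,\rho'$ be actions of $G$ on $\cB,\cB^\rev$. Then on $Z(\cB)$ we have $O_4(\rho\bt\rho')=o_4(\rho)+O_4(1\bt\rho')$.
\end{lem}

\begin{proof}
On $Z(\cB\bt\cB)=\cB\bt\cB^\rev\bt\cB\bt\cB^\rev$, the actions $\rho\bt\rho'\bt1\bt1$ and $\rho\bt1\bt1\bt\rho'$ are conjugate under the exchange of the second and fourth factors. Apply \eqref{additive} to both, and use \eqref{oO}.
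\end{proof}

\subsection{The torsor of extensions.}\label{torsor}

Let $\rho$ be an action of $G$ on a non-degenerate braided fusion category $\cB$. An \textit{extension for $\rho$} is a faithfully graded braided $G$-crossed fusion category $\cD$, together with an equivariant braided equivalence $\cB\to\cD_e$. We keep this equivalence as part of the data, and equivalences of extensions must respect it. If $o_4(\rho)=0$, the classes of extensions form a torsor over $H^3(G,\C^\times)$ \cite[Theorem 7.12 and \S8]{ENO10}. A class $x$ acts by
$$x\cdot\cD=\bigoplus_g\cD_g\bt(\mathrm{Vec}_G^x)_g ,$$
and this is compatible with restriction to subgroups and with Deligne products. For $h\in G$, transporting $\cD$ along conjugation by $h$ and the functor $\rho(h)$ gives an equivalent extension, the equivalence being the functor $h$ itself. The equivariantization $\cD^G$ is non-degenerate \cite[Proposition 4.56]{DGNO}.

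\section{Cohomology lemmas for symmetric groups.}\label{Cohomology}

We need the following known facts.
\begin{itemize}
\item For trivial coefficients, restriction from $H^k(S_{n+1})$ to $H^k(S_n)$ is an isomorphism when $n\ge2k$ \cite{Nak}.
\item $H^4(S_n,\C^\times)$ is zero for $n\le3$, is $\Z_2$ for $n=4,5$, and is always killed by $2$. On $H^4(-,\C^\times)$, the restrictions from $S_4$ to $S_2\times S_2$ and from $S_8$ to $S_4\times S_4$ are injective \cite[\S3]{GJ}.
\item $H^3(S_n,\C^\times)\cong\Z_{12}\times\Z_2\times\Z_2$ for $n\ge6$ (see \cite{EG}).
\end{itemize}
Let $w_j$ and $c_j$ be the Stiefel--Whitney and Chern classes of the permutation representation. Then $2c_1=0$, and $c_1$ reduces to $w_1^2$ modulo 2. The first lemma isolates the argument of \cite{GJ}.

\begin{lem}\label{prim4}
Suppose $x_n\in H^4(S_n,\C^\times)$, $n\ge1$, satisfy $x_{m+n}|_{S_m\times S_n}=x_m\times1+1\times x_n$. Then every $x_n$ is zero.
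\end{lem}

\begin{proof}
We have $x_1=x_2=0$, so the two injective restrictions give $x_4=0$ and then $x_8=0$. Each $x_n$ restricts to $x_m$ for $m\le n$, so stability finishes the proof.
\end{proof}

Let $P=H^3(S_6,\C^\times)\cong H^3(S_{12},\C^\times)$. Let $Q\le H^3(S_6\times S_6,\C^\times)$ consist of the classes which vanish on both factors. Define $\partial:P\to Q$ by $\partial x=x|_{S_6\times S_6}-x\times1-1\times x$.

\begin{lem}\label{prim3}
The image of $\partial$ consists of the elements of $Q$ fixed by the flip of the two factors. Restriction to the subgroups generated by a $2$-cycle, a $3$-cycle and a $4$-cycle maps $\ker\partial$ isomorphically onto
$$H^3(\Z_2,\C^\times)\times H^3(\Z_3,\C^\times)\times 2H^3(\Z_4,\C^\times)\cong\Z_2\times\Z_3\times\Z_2 .$$
\end{lem}

\begin{proof}
Identify $H^3(-,\C^\times)$ with $H^4(-,\Z)$. Let $\beta$ be the integral Bockstein, which reduces to $Sq^1$ modulo 2. Since $H_1(S_6)=H_2(S_6)=\Z_2$, the K\"unneth formula gives $|Q|=8$. The group $Q$ contains the 2-torsion classes
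$$u=\beta(w_1\times w_2),\qquad u'=\beta(w_2\times w_1),\qquad v=c_1\times c_1 .$$
Their reductions have $(2,2)$-components $w_1^2\times w_2$, $w_2\times w_1^2$ and $w_1^2\times w_1^2$. These are independent, so $u,u',v$ form a basis. The flip exchanges $u$ and $u'$ and fixes $v$, so its fixed points are spanned by $u+u'$ and $v$. By the Whitney formula these are $\partial(\beta w_3)$ and $\partial c_2$. Conversely, the flip fixes the image of $\partial$, because it is inner in $S_{12}$.

It follows that $|\ker\partial|=48/4=12$. The kernel contains $c_1^2$ and $2c_2$. On the subgroup generated by an $r$-cycle, the total Chern class is $\prod_{j<r}(1+jz)$, with $z$ generating $H^2(\Z_r,\Z)$. So $c_1^2$ and $2c_2$ restrict to $(1,0,0)$ and $(0,1,2)$ in $\Z_2\times\Z_3\times\Z_4$. These generate the stated group, which has order 12.
\end{proof}

A quadratic form $q:I\to\C^\times$ is the same thing as a class in $H^4(K(I,2),\C^\times)$, and $P_q(\omega)$ is its pullback along $\omega\in H^2(G,I)$. This operation is natural in $G$ and $(I,q)$, is additive in $q$, and satisfies
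$$P_q(\omega+\omega')=P_q(\omega)+P_q(\omega')+\langle\omega\cup\omega'\rangle .$$
If $\omega$ is the image of an integral class $z$ under a map $\Z\to I$, then $P_q(\omega)=0$. Indeed, it is the image of $z^2$ under a homomorphism $\Z\to\C^\times$, and such a homomorphism factors through $\C$.

For $m\ge4$, the universal coefficient theorem shows that $(a,b)\mapsto a\,c_1+b\,w_2$ is an isomorphism $I/2I\times I_2\to H^2(S_m,I)$. For $n\ge5$, Shapiro's lemma $H^2(S_n,I^n)=H^2(S_{n-1},I)$ then gives the parametrization used in Corollary \ref{Twisted}.

\begin{lem}\label{Pont}
The class $P_q(a\,c_1+b\,w_2)\in H^4(S_n,\C^\times)$ vanishes for $n=5$ if and only if $\langle a,b\rangle=\langle b,b\rangle$. For $n\ge6$ it vanishes if and only if $\langle a,b\rangle=\langle b,b\rangle=1$.
\end{lem}

\begin{proof}
Write $[x]\in H^4(-,\C^\times)$ for the image of $x\in H^4(-,\F_2)$. It is nonzero whenever $Sq^1x\ne0$. Let $q_0$ be the form on $\Z_2$ with $q_0(1)=\sqrt{-1}$, and put $\Lambda=[w_1^2w_2]$ and $\Pi=P_{q_0}(w_2)$. We have $q(b)^2=\langle b,b\rangle=\pm1$ and $2\Pi=0$. Therefore
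$$P_q(a\,c_1+b\,w_2)=k\Lambda+l\,\Pi,\qquad\text{where }\langle a,b\rangle=(-1)^k,\quad\langle b,b\rangle=(-1)^l .$$

On $\langle(12),(34)\rangle$ we have $w_1=x+y$ and $w_2=xy$, where $x,y$ are the degree one generators. Since $Sq^1(w_1^2w_2)=(x+y)^3xy\neq0$, we get $\Lambda\ne0$. Suppose $P_{q_0}(xy)=0$. The automorphism $y\mapsto x+y$ then gives $0=P_{q_0}(x^2+xy)=[x^3y]$, as $x^2$ lifts to an integral class. This contradicts $Sq^1(x^3y)=x^4y+x^3y^2\ne0$. So $\Pi\neq0$, and for $n=5$ it follows that $\Lambda=\Pi$.

For $n\ge6$, restrict to $V\times\langle(56)\rangle$, where $V$ is the normal four-group of $S_4$. Let $x,y$ and $z$ be the degree one generators of the two factors. Then $w_1=z$ and $w_2=x^2+xy+y^2$, so here $\Pi$ is pulled back from $V$. On the other hand $\Lambda$ vanishes on $V$, but not on the product, since $Sq^1(z^2w_2)=z^2xy(x+y)$. Hence $\Lambda\ne\Pi$.
\end{proof}

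\section{Actions which permute factors.}\label{Actions}

Let $W=H\wr S_n$, let $W_1\le W$ be the stabilizer of the point $1$, and let $p:W_1\to H$ be the first coordinate. An action $\rho$ of $H$ on a category gives an action $\rho\wr S_n$ of $W$ on its $n$th Deligne power. The element $(h;s)$ acts by the permutation $s$ followed by $\rho(h_1)\bt\cdots\bt\rho(h_n)$.

For a Drinfeld center, the obstruction of this action can be read off from a crossed product.

\begin{lem}\label{crossed}
Let $\pi$ be an action of $H$ on $Z(\cA)$. On $Z(\cA^{\bt n})=Z(\cA)^{\bt n}$ we have $O_4(\pi\wr S_n)=\Cor^W_{W_1}p^*O_4(\pi)$.
\end{lem}

\begin{proof}
Let $\cF$ be a quasi-extension for $\pi$, with cocycle $\nu$. Permuting the factors of $\cF^{\bt n}$ preserves its product and associator. So we may form $\cF^{\bt n}\rtimes S_n=\bigoplus_s\cF^{\bt n}u_s$, with product $(xu_s)\ot(yu_{s'})=(x\ot s(y))u_{ss'}$. The associator of $xu_s,yu_{s'},zu_{s''}$ is that of $x,s(y),ss'(z)$. This is a $W$-graded quasi-extension of $\cA^{\bt n}$.

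Let $x$ have degree $h\in H^n$, and let $Z\in Z(\cA)^{\bt n}$. Then
$$xu_s\ot Z=(x\ot s(Z))u_s\cong\big(\pi(h_1)\bt\cdots\bt\pi(h_n)\big)(s(Z))\ot xu_s .$$
These isomorphisms are those of $\cF$ in each factor. Hence the associated action, tensorators included, is $\pi\wr S_n$.

The pentagon for $xu_s,yu_{s'},zu_{s''},wu_{s'''}$ is the pentagon for $x,s(y),ss'(z),ss's''(w)$. If $x,y,z,w$ have degrees $h,h',h'',h'''$, it commutes up to the scalar
$$\prod_{i=1}^n\nu\big(h_i,\ h'_{s^{-1}(i)},\ h''_{(ss')^{-1}(i)},\ h'''_{(ss's'')^{-1}(i)}\big).$$
The $n$ factors together form a cocycle of $W$ with values in the permutation module $(\C^\times)^n$. Shapiro's isomorphism restricts to $W_1$ and takes the first coordinate, so it sends this cocycle to $p^*\nu$. The transfer is the inverse of Shapiro's isomorphism followed by the product of the coordinates.
\end{proof}

\begin{prop}\label{wreath}
For any action $\rho$ of $H$ on a non-degenerate finite braided tensor category $\cC$, we have $o_4(\rho\wr S_n)=\Cor^W_{W_1}p^*o_4(\rho)$.
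\end{prop}

\begin{proof}
Let $\rho_n'$ be the standard action of $S_n$ on $(\cC^\rev)^{\bt n}$, and put $x_n=O_4(1\bt\rho'_n)$, computed on $Z(\cC^{\bt n})$. By \eqref{additive} and Lemma \ref{prim4}, $x_n=0$.

Apply Lemma \ref{crossed} to $\cA=\cC$ and $\pi=\rho\bt1$. Here $\pi\wr S_n=(\rho\wr S_n)\bt\rho_n'$, with $\rho_n'$ pulled back to $W$. By Lemma \ref{split}, its obstruction is $o_4(\rho\wr S_n)$ plus the pullback of $x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Transfer}]
A monoidal natural transformation between tensor functors on a Deligne product is determined by its restrictions to the factors. So $\rho$ is the product of its restrictions to the blocks given by the orbits, and by \eqref{additive} we may assume that $G$ is transitive.

Put $H=G_1$. Choose $g_j\in G$ with $g_j(1)=j$ and $g_1=e$, and write $gg_j=g_{g(j)}h_j(g)$ with $h_j(g)\in H$. This defines a homomorphism $\iota:G\to W$, under which $g$ applies $h_j(g)$ to the $j$th factor and moves it to position $g(j)$. The functor
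$$X_1\bt\cdots\bt X_n\ \mapsto\ \rho(g_1)X_1\ot\cdots\ot\rho(g_n)X_n$$
is a braided equivalence $\cC_1^{\bt n}\to\cC_1\bt\cdots\bt\cC_n$. The isomorphisms $\rho(g)\rho(g_j)\cong\rho(g_{g(j)})\rho(h_j(g))$ make it equivariant from $\iota^*(\rho|_1\wr S_n)$ to $\rho$. The coherence condition can be checked on one factor at a time, where it is the associativity of the tensorators of $\rho$.

We have $W=\iota(G)W_1$ and $\iota^{-1}(W_1)=H$, and $p\iota$ is the identity on $H$. So Proposition \ref{wreath} and the double coset formula give $o_4(\rho)=\Cor_H^G\,o_4(\rho|_1)$. For the standard action every $\rho|_i$ is trivial, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Twisted}]
Twisting multiplies the tensorators by the double braiding with $\omega(g,h)$. So for $\rho=\omega\triangleright\rho_n$, the action $\rho|_i$ is the trivial action twisted by $\omega_i$. Its obstruction is $P_q(\omega_i)$, because the identity component of the Picard 2-categorical group has homotopy groups $I$ and $\C^\times$ and $k$-invariant $q$ \cite{ENO10,CGPW,DN21}. (We choose the overall sign of $o_4$ accordingly.) Theorem \ref{Transfer} now gives the formula.

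Let $G=S_n$, so that there is one orbit, with stabilizer $S_{n-1}$. For $n\le4$ we have $H^4(S_{n-1},\C^\times)=0$. For $n\ge5$, the class $\omega_i$ is the restriction of $a\,c_1+b\,w_2\in H^2(S_n,I)$, so the obstruction is $n\,P_q(a\,c_1+b\,w_2)$. This is zero for even $n$, and Lemma \ref{Pont} decides the odd case.
\end{proof}

\section{Distinguished extensions.}\label{Modular}

In this section $\cC$ is a modular fusion category and $\alpha=p_+/p_-$. We first classify multiplicative sequences. We then find a canonical object in each sector graded by a cycle, and use these objects to extend the spherical structure and to compute the twists.

\subsection{Multiplicative sequences.}

\begin{prop}\label{twelve}
Multiplicative sequences exist. Up to equivalence they form a torsor over the group $\ker\partial$ of Lemma \ref{prim3}.
\end{prop}

\begin{proof}
Let $\cT_n$ be the torsor of extensions for the action $\rho_n$ of $S_n$, which is nonempty by Theorem \ref{Transfer}. Multiplication by $\cC$ is a map of torsors, hence a bijection, from $\cT_n$ to the extensions for $\rho_n\bt1$ on $\cC^{\bt n}\bt\cC$. So the rule $\cD|_{S_n}\simeq r(\cD)\bt\cC$ defines a map $r:\cT_{n+1}\to\cT_n$, compatible with restriction on $H^3$. By stability, $\cT_\infty=\varprojlim\cT_n$ is a torsor over $P$. It contains every multiplicative sequence.

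For $\cD\in\cT_\infty$, define $\delta_{m,n}\in H^3(S_m\times S_n,\C^\times)$ by
$$\cD(m+n)|_{S_m\times S_n}\simeq\delta_{m,n}\cdot\big(\cD(m)\bt\cD(n)\big).$$
Inner automorphisms preserve the class of an extension (Section \ref{torsor}), so conjugate subgroups may be used interchangeably. Hence $\delta_{m,n}$ restricts to $\delta_{m',n'}$ for $m'\le m$ and $n'\le n$, and it vanishes on each factor. Likewise, the exchange of the two blocks fixes both $\cD(12)|_{S_6\times S_6}$ and $\cD(6)\bt\cD(6)$. So $\delta_{6,6}$ is a flip-invariant element of $Q$.

By stability and the K\"unneth formula, $\cD$ is multiplicative if and only if $\delta_{6,6}=0$. Acting by $x\in P$ adds $\partial x$ to $\delta_{6,6}$, so Lemma \ref{prim3} completes the proof.
\end{proof}

We fix a multiplicative sequence, and write $\cD=\cD(n)$ and $\cB=\cC^{\bt n}$.

\subsection{Basic objects.}

Coherence for crossed categories \cite{Gal} lets us suppress associators and tensorators. Write $X_{(i)}\in\cB$ for $X\in\cC$ placed in the $i$th factor, so that $g(X_{(i)})=X_{(g(i))}$. Let $m_{X,Y}$ be the double braiding of $\cB$. For $X\in\cB$ and $M\in\cD_g$, put
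$$\gamma_{X,M}=c_{M,X}\,c_{X,M}:X\ot M\to gX\ot M,\qquad \gamma^{[r]}_{X,M}=\gamma_{g^{r-1}X,M}\cdots\gamma_{gX,M}\,\gamma_{X,M}.$$
For $X,X'\in\cB$ and homogeneous $Y\in\cD$, the hexagon axioms give
\begin{align}
\gamma_{X,Y\ot M}&=(c_{Y,gX}\ot1)(1\ot\gamma_{X,M})(c_{X,Y}\ot1),\label{g1}\\
\gamma_{X\ot X',M}\,(m_{X,X'}\ot1)&=\gamma_{X,gX'\ot M}\,(1\ot\gamma_{X',M}).\label{g2}
\end{align}
Both sides of \eqref{g2} are the full twist on three strands.

Let $\sigma\in S_n$ be a cycle, and let $r_i$ be the length of the $\sigma$-orbit of $i$. Call $M\in\cD_\sigma$ \textit{basic} if
$$\gamma^{[r_i]}_{X_{(i)},M}=\theta_X^{\,1-r_i}\qquad\text{for all }X\in\Irr(\cC)\text{ and all }i.$$
It is enough to check one $i$ in each orbit, since the left sides along an orbit are conjugate.

\begin{lem}\label{basic}
Let $\sigma\in S_n$ be an $r$-cycle.
\begin{enumerate}
\item[(a)] Up to isomorphism, $\cD_\sigma$ has a unique simple basic object $M_\sigma$. If $r=n$, then $X\mapsto X_{(1)}\ot M_\sigma$ is an equivalence $\cC\to\cD_\sigma$. If $\sigma\in S_r$, then $M_\sigma$ is the corresponding object of $\cD(r)$ times $\one\in\cC^{\bt(n-r)}$. In all cases $\FPdim(M_\sigma)^2=\FPdim(\cC)^{r-1}$.
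\item[(b)] $h(M_\sigma)\cong M_{h\sigma h^{-1}}$ for $h\in S_n$, and $M_\sigma^*\cong M_{\sigma^{-1}}$.
\item[(c)] If $\tau$ is a cycle whose support meets that of $\sigma$ in exactly one point, then $M_\sigma\ot M_\tau\cong M_{\sigma\tau}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) First let $r=n$, and regard $\cD_\sigma$ as a $\cC$-module category through the first factor. It is indecomposable, since it is indecomposable over $\cB$ and $\gamma$ gives $X_{(i)}\ot M\cong X_{(1)}\ot M$ for all $i$. For $X$ in the first factor put $e_{X,M}=\gamma^{[n]}_{X,M}(\theta_X^{n-1}\ot1)$. We claim that for $X,Y$ in the first factor,
\begin{align*}
e_{X,Y\ot M}&=(c_{Y,X}\ot1)(1\ot e_{X,M})(c_{X,Y}\ot1),\\
e_{X\ot Y,M}\,(m_{X,Y}\ot1)&=e_{X,Y\ot M}\,(1\ot e_{Y,M}).
\end{align*}
For the first identity, iterate \eqref{g1}. The double braidings $m_{Y,\sigma^jX}$ with $0<j<n$ which appear are trivial, because the two objects lie in different factors. For the second, iterating \eqref{g2} and using naturality gives
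$$\gamma^{[n]}_{X\ot Y,M}\,(m_{X,Y}^n\ot1)=\gamma^{[n]}_{X,Y\ot M}\,(1\ot\gamma^{[n]}_{Y,M}).$$
Now multiply by $\theta_X^{n-1}\ot\theta_Y^{n-1}$ and use $\theta_{X\ot Y}=m_{X,Y}(\theta_X\ot\theta_Y)$.

These are the axioms of a braided module category. Over a non-degenerate braided fusion category, every indecomposable braided module category is equivalent to the regular one, with $e$ given by the double braiding \cite[\S4]{DN21}. Let $M_\sigma$ correspond to $\one$. By non-degeneracy it is the only simple object with $e_{-,M}=1$, that is, the only simple basic object.

For $r<n$ we may conjugate $\sigma$ into $S_r$, and then $\cD_\sigma=\cD(r)_\sigma\bt\cC^{\bt(n-r)}$. On a simple object $M\bt Y$, the conditions for $i>r$ say that $Y$ is transparent, so $Y=\one$. The dimension formula follows from $\FPdim(\cD_\sigma)=\FPdim(\cB)$.

(b) The functor $h$ preserves the crossed braiding, so it preserves basic objects. The dual of $\gamma_{X,M}$ is
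$$c_{X^*,M^*}\,c_{M^*,\sigma X^*}=c_{X^*,M^*}\,\gamma_{\sigma X^*,M^*}\,c_{\sigma X^*,M^*}^{-1}.$$
So when $\sigma^k$ fixes the factor containing $X$, the dual of $\gamma^{[k]}_{X,M}$ is conjugate to $\gamma^{[k]}_{X^*,M^*}$. Since $\theta_{X^*}=\theta_X$, the dual of a basic object is basic.

(c) Let $\tau$ have length $s$, and write $M=M_\sigma$ and $N=M_\tau$. By \eqref{g1}, $\gamma_{X,M\ot N}=x_{\tau X}\,y_X$, where
$$x_X=\gamma_{X,M}\ot1,\qquad y_X=(c_{\tau X,M}^{-1}\ot1)(1\ot\gamma_{X,N})(c_{X,M}\ot1).$$
Here $x$ is the identity on factors fixed by $\sigma$, and $y$ is the identity on factors fixed by $\tau$. Start with a simple $X$ in the factor common to the two supports, and apply $\gamma$ a total of $r+s-1$ times. The maps which are not identities are $s$ consecutive $y$'s followed by $r$ consecutive $x$'s. The $y$'s compose to a conjugate of $\gamma^{[s]}_{X,N}=\theta_X^{1-s}$, and the $x$'s compose to $\theta_X^{1-r}$. The total is $\theta_X^{1-(r+s-1)}$, so $M\ot N$ is basic. By naturality it is a multiple of $M_{\sigma\tau}$, and the dimensions in (a) show that the multiplicity is one.
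\end{proof}

\subsection{Spherical structures.}

\begin{prop}\label{spherical}
Let $\sd^2=\dim\cC$. Then $\cD$ has a unique spherical structure which extends that of $\cB$ and gives $M_t$ dimension $\sd$ for every transposition $t$.
\end{prop}

\begin{proof}
The objects $M_t$ and $\cB$ generate $\cD$, which gives uniqueness.

For existence we use the sphericalization $\wt\cD$ of $\cD$ \cite{ENO05}, \cite[\S7.21]{EGNO}. This is a spherical fusion category with a forgetful tensor functor to $\cD$. Its simple objects are the pairs $(M,f)$, where $M$ is simple and $f:M\to M^{**}$ is an isomorphism whose trace squares to the squared norm $|M|^2>0$. That trace is the dimension of $(M,f)$. Thus each simple object has two lifts, distinguished by their dimensions and exchanged by the nontrivial lift $\varepsilon$ of $\one$. The given spherical structure embeds $\cB$ in $\wt\cD$. We must extend this embedding to $\cD$.

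Let $t=(i\,j)$. Lemma \ref{basic}(a) and the equality $\dim(\cD_t)=\dim(\cB)$ give $|M_t|^2=\dim\cC$. Let $\wt M_t$ be the lift of dimension $\sd$. Two lifts of a simple object with the same dimension are isomorphic, and therefore
\begin{equation}\label{moves}
\wt M_t^*\cong\wt M_t,\qquad \wt M_t\ot X\cong X\ot\wt M_t,\qquad \wt M_t\ot\wt M_{t'}\cong\wt M_{tt't}\ot\wt M_t
\end{equation}
for $X\in\cB$ and transpositions $t'\ne t$. In each case the underlying objects are isomorphic, by Lemma \ref{basic}(b) and the crossed braiding. For the second isomorphism it suffices to take $X$ simple and in one factor, and then the product is simple. For the third, the product is simple by Lemma \ref{basic}(c), or by multiplicativity when $t$ and $t'$ are disjoint.

By Lemma \ref{basic}(a) and Frobenius reciprocity, $M_t\ot M_t^*\cong\bigoplus_{X\in\Irr(\cC)}X_{(i)}\ot X^*_{(j)}$. So $\wt M_t\ot\wt M_t^*$ has dimension $\sum_X\pm d_X^2$, with a plus sign exactly for the summands which lie in $\cB$. This dimension equals $\sd^2=\sum_Xd_X^2$, and each $d_X^2$ is positive. So all signs are plus, and $\wt M_t\ot\wt M_t\in\cB$.

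A word in transpositions with trivial product can be reduced to the empty word by the moves $(t,t')\leftrightarrow(tt't,t)$ and by deleting pairs $(t,t)$. (Gather the letters which move a given point. Two adjacent ones either cancel or can be traded for one, and a single one cannot remain.) With \eqref{moves}, this shows that $\wt M_{t_1}\ot\cdots\ot\wt M_{t_k}\in\cB$ whenever $t_1\cdots t_k=e$.

Hence the fusion subcategory of $\wt\cD$ generated by $\cB$ and the $\wt M_t$ has trivial component $\cB$. It does not contain $\varepsilon$, so it contains exactly one lift of each simple object of $\cD$. The forgetful functor therefore maps it equivalently onto $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Distinguished}(a)]
Every extension for $G$ has the form $x\cdot\cD|_G$, and it is spherical because $\cD$ and $\mathrm{Vec}_G^x$ are. For simple $N$ of degree $g$ we have $N\ot M\cong g(M)\ot N$ and $d_N\neq0$. So the action preserves dimensions, and hence the spherical structure. The equivariantization is then spherical and non-degenerate.
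\end{proof}

\subsection{Twists.}

Fix $\sd$. By uniqueness, the spherical structures are compatible with multiplicativity. For $M\in\cD_g$, the partial trace of $c_{M,M}$ is a natural isomorphism $\vartheta_M:M\to g(M)$. It satisfies $\vartheta_{X\ot M}=(\theta_{gX}\ot\vartheta_M)\gamma_{X,M}$ for $X\in\cB$. If $(Y,u)$ is equivariant for a subgroup containing $g$, then its twist on the component $Y_g$ is $u_g\vartheta_{Y_g}$ (see \cite{Kir}).

For an $r$-cycle $\sigma$ and $M\in\cD_\sigma$, put $\Theta_M=\vartheta_{\sigma^{r-1}M}\cdots\vartheta_{\sigma M}\vartheta_M$. By naturality, the $r$th power of the twist of any equivariant object $Y$ acts on $Y_\sigma$ as $\Theta$. Define
$$\lambda_r=\Theta_{M_\sigma}\in\C^\times .$$
This does not depend on the $r$-cycle $\sigma$, or on $n\ge r$. Nor does it depend on the extension of the spherical structure, since another choice rescales $\vartheta$ on $\cD_\sigma$ by $\mathrm{sgn}(\sigma)$, and $\mathrm{sgn}(\sigma)^r=1$. For $r=n$ and $X\in\Irr(\cC)$ we get
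\begin{equation}\label{sector}
\Theta_{X_{(1)}\ot M_\sigma}=\theta_X^n\,\lambda_n\,\gamma^{[n]}_{X_{(1)},M_\sigma}=\lambda_n\theta_X,\qquad d_{X_{(1)}\ot M_\sigma}=d_X\,\sd^{\,n-1},
\end{equation}
the second formula by Lemma \ref{basic}(c). In particular
\begin{equation}\label{gauss}
\sum_{M\in\Irr(\cD_\sigma)}d_M^2\,\Theta_M=\lambda_n\,(\dim\cC)^{n-1}p_+ .
\end{equation}
It remains to find the numbers $\lambda_n$. The modular group constrains $\lambda_2$ and $\lambda_3$, and the braid group gives a recursion for the others.

\begin{lem}\label{small}
$\lambda_2^2=\alpha$ and $\lambda_3^3=\alpha^4$.
\end{lem}

\begin{proof}
For a modular category $\cE$, define three operators on the complexified Grothendieck ring. Let $U[Z]=\theta_Z[Z]$ and $J[Z]=[Z^*]$ for simple $Z$, and let $L$ be multiplication by
$$\kappa_\cE=p_-(\cE)^{-1}\sum_Zd_Z\theta_Z^{-1}[Z].$$
The character of the ring indexed by $Y$ sends $\kappa_\cE$ to $\theta_Y$, so $L=s^{-1}Us$ with $s$ the normalized $S$-matrix. The modular relations \cite[\S3.1]{BK} then become $ULU=LUL$ and $(UL)^3=\alpha_\cE J$, where $\alpha_\cE=p_+(\cE)/p_-(\cE)$. The braid relation implies that $(U^2L)^2=(UL^2)^2=(UL)^3$, and that $U^3L$ and $UL^3$ are conjugate to $(UL)^2$. Thus
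\begin{equation}\label{elliptic}
(U^nL)^n=(UL^n)^n=(\alpha_\cE J)^{n-1}\qquad(n=2,3).
\end{equation}

Let $n\in\{2,3\}$, let $\sigma$ be an $n$-cycle, and let $\cE$ be the equivariantization of $\cD(n)|_{\langle\sigma\rangle}$. Let $F$ be the forgetful functor and $\Ind$ its adjoint. We claim that
$$\sum_{Z\in\Irr(\cE)}d_Z\theta_Z^{\pm1}[FZ]=n\sum_{X\in\Irr(\cB)}d_X\theta_X^{\pm1}[X].$$
The terms of degree $g\ne e$ cancel: tensoring with a faithful character $\chi$ of $\langle\sigma\rangle$ permutes them, preserves $d_Z$ and $FZ$, and multiplies $\theta_Z$ by $\chi(g)^{\pm1}\ne1$. In degree $e$, the claim follows from $\sum_Zd_Z[FZ:X]=d_{\Ind X}=nd_X$. Taking dimensions gives $p_\pm(\cE)=np_\pm^n$. Hence $\alpha_\cE=\alpha^n$ and $F(\kappa_\cE)=\prod_i(\kappa_\cC)_{(i)}$.

Define a linear map $j$ from the Grothendieck ring of $\cC$ to that of $\cE$ by $j[X]=[\Ind(X_{(1)}\ot M_\sigma)]$. We have $Z\ot\Ind M\cong\Ind(FZ\ot M)$, and all $n$ factors of $\cB$ act alike on the isomorphism classes of $\cD_\sigma$. So $L_\cE\,j=jL_\cC^n$. By \eqref{sector}, $U_\cE^n\,j=\lambda_n\,jU_\cC$. Now \eqref{elliptic}, applied to both $\cE$ and $\cC$, gives
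$$(\alpha^nJ)^{n-1}j=\lambda_n^n\,j\,(\alpha J)^{n-1}.$$
Evaluate at $[\one]$ and take Frobenius--Perron dimensions to get $\lambda_n^n=\alpha^{(n-1)^2}$.
\end{proof}

The next proof is a version of Vafa's determinant argument \cite{Vafa}.

\begin{lem}\label{recursion}
There is a sign $\epsilon=\pm1$ such that, for all $n\ge4$,
$$\lambda_n\lambda_{n-2}=\lambda_{n-1}^2\,\lambda_3\,\lambda_2^{-2}\,\epsilon^{\,n-3}.$$
\end{lem}

\begin{proof}
Let $\cE=\cD(n)^{S_n}$, and let $2\le r\le n$. For an $r$-cycle $\sigma$, the object $M_\sigma$ can be made equivariant for the centralizer $\langle\sigma\rangle\times S_{n-r}$. This follows from multiplicativity and $H^2(\langle\sigma\rangle,\C^\times)=0$. So there is a simple object $Y_r\in\cE$ whose underlying object is the sum of the $M_\sigma$ over all $r$-cycles. Choose any such object. Its twist $\theta_r$ satisfies $\theta_r^r=\lambda_r$.

\medskip\noindent\textit{Step 1: disjoint supports.} Let $\sigma\in S_r$ be an $r$-cycle, and let $t$ be a transposition in the complementary $S_{n-r}$. Work in $\cD(r)\bt\cD(n-r)$. There the equivariant structure of $Y_2$ makes $S_r$ act on $M_t$ by a character $\psi$, and that of $Y_r$ makes $S_{n-r}$ act on $M_\sigma$ by a character $\chi$. The double braiding of $Y_r$ and $Y_2$ acts on $M_\sigma\ot M_t$ by $\psi(\sigma)\chi(t)$. Characters of symmetric groups are real, so this is $\pm1$.

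For $r=2$ call this sign $\epsilon$. By conjugation it is the same for all pairs of disjoint transpositions. The part of $Y_2$ graded by $S_4$ comes from a choice of $Y_2$ for $\cD(4)$, which has the same sign $\epsilon$.

\medskip\noindent\textit{Step 2: a space of dimension $n$.} Let $V=\Hom_\cE(Y_n,Y_{n-2}\ot Y_2\ot Y_2)$ and $\pi=(1\,2\cdots n)$. Then $V$ is the space of $\langle\pi\rangle$-invariants in
$$\bigoplus_{\sigma tt'=\pi}\Hom_\cD(M_\pi,\,M_\sigma\ot M_t\ot M_{t'}),$$
where $\sigma$ is an $(n-2)$-cycle and $t,t'$ are transpositions. The permutation $g=\sigma t=\pi t'$ has two cycles, so it arises from $\sigma$ by merging two cycles. It therefore has type $(n-1,1)$ or $(n-2,2)$. Conjugating by a unique power of $\pi$ brings the triple to one of the following forms:
\begin{enumerate}
\item[(I)] $g=(1\cdots n-1)$,\quad $t=(k\ \,g(k))$ with $1\le k\le n-1$,\quad $t'=(n-1\ \,n)$;
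\item[(II)] $\sigma=(1\cdots n-2)$,\quad $t=(n-1\ \,n)$,\quad $t'=(n-2\ \,n)$.
\end{enumerate}
In each case $M_\sigma\ot M_t\ot M_{t'}\cong M_\pi$, by two uses of Lemma \ref{basic}(c). In case (II) one multiplies the last two factors first. So $V$ is a sum of $n$ lines, one for each listed triple.

\medskip\noindent\textit{Step 3: two determinants.} Let $T_{12}$ and $T_{23}$ be the operators on $V$ given by the twists of the first two and the last two tensor factors.

The operator $T_{12}$ permutes the lines by conjugating $(\sigma,t)$ by $g$. So it permutes the $n-1$ lines of type (I) cyclically, and on them $T_{12}^{n-1}=\Theta_{M_g}=\lambda_{n-1}$. On the line of type (II) it acts by $\pm\theta_{n-2}\theta_2$, by Step 1. Hence
$$(\det T_{12})^2=\lambda_{n-1}^2\,\theta_{n-2}^2\,\lambda_2 .$$

The operator $T_{23}$ conjugates $(t,t')$ by $tt'$. The product $tt'$ is a 3-cycle for exactly three of the listed triples, namely (II) and the cases $k=n-2,\,n-1$ of (I). On these three lines $T_{23}^3=\lambda_3$. They are permuted cyclically, since the conjugation takes (II) to a triple in which $t$ meets $\sigma$. On the other $n-3$ lines $t$ and $t'$ are disjoint, and $T_{23}=\epsilon\theta_2^2$. Hence
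$$\det T_{23}=\lambda_3\,(\epsilon\lambda_2)^{n-3}.$$

\noindent\textit{Step 4: the full twist.} Let $R$ be the double braiding of the first two factors, and let $R'$ be the braiding of the last two. Then $T_{12}=\theta_{n-2}\theta_2R$ and $T_{23}=\theta_2^2R'^2$. The twist of the triple product is $\theta_{n-2}\theta_2^2\,RR'RR'$, and it acts on $V$ by the scalar $\theta_n$. Taking determinants,
$$\lambda_n\,(\theta_{n-2}\theta_2^2)^n=(\det T_{12})^2\det T_{23}.$$
Substituting Step 3 and $\theta_{n-2}^{n-2}=\lambda_{n-2}$ gives the stated formula. The case $n=4$ shows that $\epsilon=\lambda_4\lambda_2^3\lambda_3^{-3}$ for every choice of $Y_2$. By Step 1, $\epsilon$ is then independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Distinguished}(b)]
By \eqref{sector}, \eqref{gauss} and $p_+\ne0$, a multiplicative sequence has the stated property if and only if $\lambda_n=\zeta^{n^2-1}$ for all $n$.

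Acting on an extension by a class $x$ does not change $\gamma$, so it does not change the basic objects. It multiplies $\lambda_r$ by the corresponding number for $\mathrm{Vec}^x_{\Z_r}$. That number is $e^{2\pi ik/r}$, where $k$ is the restriction of $x$ under the usual identification $H^3(\Z_r,\C^\times)\cong\Z_r$ (see \cite[\S2.2]{EG}). By Lemma \ref{prim3} and Proposition \ref{twelve}, the twelve multiplicative sequences are therefore distinguished by $(\lambda_2,\lambda_3,\lambda_4)$. Moreover we may change the signs of $\lambda_2$ and $\lambda_4$, and multiply $\lambda_3$ by a cube root of unity, all independently.

By Lemma \ref{small}, $\lambda_2^2=\zeta^6$ and $\lambda_3^3=\zeta^{24}$, so we can arrange $\lambda_2=\zeta^3$ and $\lambda_3=\zeta^8$. Lemma \ref{recursion} then gives $\lambda_4=\epsilon\zeta^{15}$. Hence exactly one sequence has $(\lambda_2,\lambda_3,\lambda_4)=(\zeta^3,\zeta^8,\zeta^{15})$. For this sequence $\epsilon=1$, and the recursion reads $\lambda_n\lambda_{n-2}=\lambda_{n-1}^2\zeta^2$. By induction $\lambda_n=\zeta^{n^2-1}$.
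\end{proof}

The choice of $\zeta$ also fixes the spherical structure, by taking $\sd=p_+\zeta^{-3}$. Since $\zeta=\lambda_2^3/\lambda_3$, the six choices of $\zeta$ give six inequivalent sequences.

\section{Conformal nets.}\label{NetSection}

Our nets are diffeomorphism covariant. For a completely rational net $A$, the category $\cC=\Rep(A)$ is modular and $\Rep(A^{\ot n})=\cC^{\bt n}$ \cite{KLM}. Its twist is $e^{2\pi iL_0}$ \cite{GL}. We use two further results.
\begin{itemize}
\item If a finite group $G$ acts faithfully on a completely rational net, then the twisted localized endomorphisms form a faithfully graded braided $G$-crossed category. Its trivial component is the representation category of the net, and its equivariantization is that of the orbifold \cite{Mu05}.
\item Let $\sigma$ be an $n$-cycle acting on $A^{\ot n}$. The irreducible $\sigma$-twisted sectors $\pi_X$ are indexed by $X\in\Irr(\cC)$, and have squared dimension $d_X^2(\dim\cC)^{n-1}$. On the cyclic orbifold, $\pi_X$ splits into sectors with conformal weights in $\frac{h_X}{n}+\frac{(n^2-1)c}{24n}+\frac1n\Z$, where $h_X$ is the conformal weight of $X$ \cite{LX,KLX}.
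\end{itemize}

\begin{proof}[Proof of Corollary \ref{Nets}]
Let $\cD(n)$ be the crossed category of $A^{\ot n}$ for the group $S_n$. By its definition, the crossed category for $G\le S_n$ is the part graded by $G$.

Conjugating a tensor product of endomorphisms by a permutation simply permutes the endomorphisms. So $\cD(n)$ is an extension for $\rho_n$. The tensor product of endomorphisms also gives a fully faithful functor $\cD(m)\bt\cD(n)\to\cD(m+n)|_{S_m\times S_n}$. It strictly preserves the monoidal product, the action and the crossed braiding, and it is an equivalence because the dimensions agree. Thus the sequence is multiplicative.

The second result above gives $\Theta_{\pi_X}=\zeta^{n^2-1}\theta_X$, so $\lambda_n=\zeta^{n^2-1}$ by \eqref{gauss}. Lemma \ref{small} then gives $\zeta^6=\lambda_2^2=p_+/p_-$. Hence $\cD(n)$ is the sequence of Theorem \ref{Distinguished}(b), and equivariantizing completes the proof.
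\end{proof}

\end{document}
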